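\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbf P}

\title{Simultaneous Segre strata of the moduli space\\ of vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix an algebraically closed field $K$, of any characteristic, and a smooth
connected projective curve $C$ over $K$ of genus $g\ge2$. Put $\gamma=g-1$.
A vector bundle $E$ on $C$ of rank $r$ and degree $d$ has the $r-1$
\emph{Segre invariants}
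$$s_k(E)=kd-r\max\{\deg F: F\subset E,\ \rk F=k\},\qquad 0<k<r .$$
Each of them divides the moduli space $\M(r,d)$ of stable bundles into strata
$\M(r,d,k,s)=\{s_k=s\}$, where $s\equiv kd \bmod r$.

The strata of a single invariant are well understood. For
$0<s<k(r-k)\gamma+r$ the stratum is non-empty and irreducible, and
$$\dim \M(r,d,k,s)=r^2\gamma+1-\max\{k(r-k)\gamma-s,\,0\}.\eqno(A)$$
Brambila-Paz and Lange \cite[Theorem 4.2]{BL} proved non-emptiness, and the
dimension formula for one component, when $g\ge\frac{r+1}2$. The statement for
all $g\ge 2$ is due to Russo and Teixidor \cite{RT}.

This paper treats several invariants at once. Which values can they take
simultaneously? Write $\lceil x\rceil_j$ for the least integer $\ge x$ which is
congruent to $jd$ modulo $r$. We first compute all the invariants of a general
iterated extension (Theorem \ref{formula}):

\medskip
{\it Let $0=E_0\subset\dots\subset E_n=E$ be a general flag of bundles with any
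prescribed ranks $k_i$ and degrees, and put $\sigma_i=k_id-r\deg E_i$. Then for
$0<j<r$}
$$s_j(E)=\min_{\substack{l<m\\ k_l\le j\le k_m}}
\left\lceil\frac{(k_m-j)\sigma_l+(j-k_l)\sigma_m+r(j-k_l)(k_m-j)\gamma}
{k_m-k_l}\right\rceil_j .\eqno(B)$$

This gives a necessary and sufficient condition for the existence of a stable
bundle with a flag of maximal subbundles of given ranks and degrees. The result,
Theorem \ref{nested}, contains (A) as the case $n=2$. It also settles the
question for any two invariants (Theorem \ref{pairs}):

\medskip
{\it Let $0<j<k<r$, and let $s\equiv jd$ and $t\equiv kd \pmod r$ be positive.
Then $\M(r,d,j,s)\cap\M(r,d,k,t)$ is non-empty if and only if}
$$\begin{aligned}
s&<r+\min\Big\{j(r-j)\gamma,\ \frac jk\big(t+r(k-j)\gamma\big)\Big\},\\
t&<r+\min\Big\{k(r-k)\gamma,\ \frac{r-k}{r-j}\big(s+r(k-j)\gamma\big)\Big\}.
\end{aligned}\eqno(C)$$

In (A), (B) and (C) the curve enters only through its genus. One would like a
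criterion of the same kind for the whole sequence $(s_1,\dots,s_{r-1})$. We show
that there is none, in any genus. Let $\Sigma(C)$ be the set of all tuples
$(r,d,s_1(E),\dots,s_{r-1}(E))$ with $E$ stable on $C$. We prove
(Theorem \ref{torelli} and Corollary \ref{sigma}):

\medskip
{\it For two curves $C,C'$ of genus $g\geq 2$ over algebraically closed fields,}
$$\Sigma(C)\subset\Sigma(C')\iff
C\cong C'\ \text{\it over some common extension field.}\eqno(D)$$
{\it For a complex curve $C$ defined over $\overline{\mathbf Q}$, there is a
single tuple which occurs on $C$ and its Galois conjugates, and on no other
complex curve of genus $g$.}
\medskip

For $n=1$, formula (B) is the theorem of Lange \cite{La} and Hirschowitz
\cite{Hi} on general bundles. For $n=2$, $j=k_1$ and $\sigma_1>0$ it is contained
in \cite{RT}. For $n=2$ and other $j$, the proof of \cite[Theorem 3.2]{BL} gives
a lower bound. Stability of iterated extensions was studied by Ballico
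\cite{Ba}, by Teixidor \cite{Te} on a general curve, and by Hitching and Zamora
\cite{HZ} in rank three. The last two papers also contain dimension counts.
Those results do not prescribe several of the $s_k$, and I know of no earlier
form of (C) or (D).

The proof of (B) refines the parameter counts of \cite{La} and \cite{RT} by
applying them to all subquotients $E_m/E_l$ together. For (D) we embed $C$ in a
projective space and choose a finite configuration of points which fixes the
coordinates. This is von Staudt's device, familiar from Mn\"ev's universality
theorem \cite{Mn}. We then build a stable bundle whose Segre invariants record
the configuration and say which of its points lie on $C$. Stable extensions of
polystable bundles were used earlier by Ballico and Russo \cite{BR} to produce
special families of maximal subbundles.

\section{Flags and their subsheaves}

The \emph{class} of a coherent sheaf is $[F]=(\rk F,\deg F)$. For
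$\lambda\in\mathbf R$ put $\deg_\lambda F=\deg F-\lambda\rk F$. The Euler form
on classes is
$$\chi\big((a,x),(b,y)\big)=ay-bx-ab\gamma .$$
A subbundle is a saturated subsheaf. It is \emph{maximal} if its degree is the
largest possible for its rank. We use the following standard facts.
\begin{itemize}
\item The functions $s_k$ are lower semicontinuous in families, and $E$ is
stable if and only if they are all positive \cite[Remark 1.2]{BL}.
\item The stack of coherent sheaves of class $\alpha$, if non-empty, is smooth
and irreducible of dimension $-\chi(\alpha,\alpha)$ \cite[Appendix]{Ho}.
\item The stack of exact sequences $0\to A\to X\to B\to0$ with fixed classes is
smooth over the stack of pairs $(A,B)$, with irreducible fibres of dimension
$-\chi([B],[A])$ \cite[Appendix]{Ho}, \cite[\S3]{GHS}.
\end{itemize}

Fix integers $0=k_0<\dots<k_n=r$ and $0=d_0,d_1,\dots,d_n=d$, and put
$$\sigma_i=k_id-rd_i,\qquad \alpha_i=(k_i-k_{i-1},\,d_i-d_{i-1}).$$
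Let $\F$ be the stack of bundles $E$ with a flag of subbundles
$0=E_0\subset\dots\subset E_n=E$ of classes $(k_i,d_i)$. By the facts above, $\F$
is smooth and irreducible, and
$$\dim\F=-\sum_{p\le q}\chi(\alpha_q,\alpha_p)
=r^2\gamma+\sum_{p<q}\chi(\alpha_p,\alpha_q).\eqno(1)$$
A \emph{general flag} is one in a suitable dense open substack of $\F$.

For a subsheaf $F\subset E$ set
$$F_p=F\cap E_p,\qquad \phi_p=[F_p/F_{p-1}],\qquad \psi_p=\alpha_p-\phi_p .$$
We call $\phi=(\phi_1,\dots,\phi_n)$ the \emph{position} of $F$, and define
$$\Delta_{lm}=\sum_{l<p\le q\le m}\chi(\phi_q,\psi_p),\qquad 0\le l<m\le n .$$

\begin{lemma}\label{dimZ}
The stack $\mathcal Z_\phi$ of flags together with a subsheaf of position $\phi$
is empty, or irreducible of dimension $\dim\F+\Delta_{0n}$.
\end{lemma}

\begin{proof}
Given $F_{q-1}\subset E_{q-1}$, the pair $F_q\subset E_q$ is equivalent to the
following data:
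\begin{itemize}
\item sheaves $\Phi$ and $\Psi$ of classes $\phi_q$ and $\psi_q$;
\item an extension $F_q$ of $\Phi$ by $F_{q-1}$;
\item an extension $E_q$ of $\Psi$ by the push-out
$(E_{q-1}\oplus F_q)/F_{q-1}$.
\end{itemize}
These are subject only to the open condition that $E_q/E_{q-1}$ be locally free.
So the $q$-th step is smooth, and its non-empty fibres are irreducible of
dimension
$$-\sum_{p\le q}\big(\chi(\phi_q,\phi_p)+\chi(\psi_q,\alpha_p)\big)
=-\sum_{p\le q}\chi(\alpha_q,\alpha_p)+\sum_{p\le q}\chi(\phi_q,\psi_p).$$
Now sum over $q$.
\end{proof}

\begin{lemma}\label{ineq}
Fix $c\in\mathbf R$. For a general flag, every subsheaf $F\subset E$ with
$\deg F\ge c$ satisfies $\Delta_{lm}\ge0$ for all $l<m$. The subsheaves of $E$
in the same position as $F$ form a scheme of dimension $\Delta_{0n}$.
\end{lemma}

\begin{proof}
Over a quasi-compact open substack of $\F$, the degrees of the subsheaves of
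$E_p/E_{p-1}$ are bounded above. So only finitely many positions occur with
$\deg F\ge c$. The morphisms $\mathcal Z_\phi\to\F$ are representable and of
finite type, by the theory of Quot schemes. After shrinking the open substack,
only dominant ones occur, and by Lemma \ref{dimZ} their fibres have dimension
$\Delta_{0n}$. In particular $\Delta_{0n}\geq0$.

Passing to $E_m/E_l$ maps $\F$ onto the corresponding stack of shorter flags,
as one sees by adding direct summands. The subsheaf $F_m/F_l\subset E_m/E_l$ has
position $(\phi_{l+1},\dots,\phi_m)$. Hence this position is also dominant, and
$\Delta_{lm}\ge0$.
\end{proof}

\section{Maximal subbundles of a general flag}

\begin{propn}\label{key}
Let the flag and $F$ be as in Lemma \ref{ineq}. For every $\lambda\in\mathbf R$
there is an index $l$, $0\le l\le n$, such that
$$\deg_\lambda E_l\ \ge\ \deg_\lambda F+\gamma\rk(E_l/F_l).\eqno(2)$$
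\end{propn}

\begin{proof}
Put $a_p=\rk\phi_p$, $b_p=\rk\psi_p$, $x_p=\deg_\lambda\phi_p$ and
$y_p=\deg_{\lambda+\gamma}\psi_p$. Then $\chi(\phi_q,\psi_p)=a_qy_p-b_px_q$.
With
$$X_l=\sum_{q>l}x_q,\qquad Y_l=\sum_{p\le l}y_p,$$
inequality (2) reads $Y_l\ge X_l$. Suppose that it fails for all $l$.

Let $l$ be the last index at which $Y$ attains its maximum. Then
$$X_l>Y_l\ge Y_0=0=X_n .$$
So the first index $m\in[l,n]$ at which $X$ attains its minimum on $[l,n]$
satisfies $m>l$. We have
$$\Delta_{lm}=\sum_{l<q\le m}\big(a_q(Y_q-Y_l)+b_q(X_m-X_{q-1})\big).$$
Both differences are negative for every $q$, and $a_q+b_q>0$. Thus
$\Delta_{lm}<0$, contrary to Lemma \ref{ineq}.
\end{proof}

The next statement is the bound of Hirschowitz \cite{Hi}. We include a proof,
since we need it in every characteristic.

\begin{propn}\label{hir}
Every bundle of rank $r$ and degree $d$ has, for $0\le j\le r$, a subbundle of
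rank $j$ and degree at least $\lfloor (jd-j(r-j)\gamma)/r\rfloor$.
\end{propn}

\begin{proof}
Assume $0<j<r$. Take $n=2$ and $k_1=j$, and let $d_1$ be the stated integer, so
that $\chi(\alpha_1,\alpha_2)\ge0$. Let $F\ne E_1$ be a subbundle of class
$\alpha_1$ in a general flag. Then $\phi_2=\psi_1$, and this class $\beta$ has
positive rank. By Lemma \ref{ineq}, $\chi(\phi_1,\beta)$ and $\chi(\beta,\psi_2)$
are non-negative. The identity
$$\rk\beta\cdot\chi(\phi_1,\psi_2)=\rk\psi_2\cdot\chi(\phi_1,\beta)
+\rk\phi_1\cdot\chi(\beta,\psi_2)+\gamma\rk\phi_1\rk\beta\rk\psi_2$$
gives $\chi(\phi_1,\psi_2)\ge0$. Therefore
$$\Delta_{02}=\chi(\alpha_1,\alpha_2)-\chi(\phi_1,\psi_2)
\le\chi(\alpha_1,\alpha_2).$$
So the map from $\F$ to the stack of bundles has general fibres of dimension at
most $\chi(\alpha_1,\alpha_2)$. By (1) it is dominant. The assertion thus holds
for a general bundle, and by semicontinuity for every bundle.
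\end{proof}

For $l<m$ and $k_l\le j\le k_m$ define
$$h_{lm}(j)=\frac{(k_m-j)\sigma_l+(j-k_l)\sigma_m+r(j-k_l)(k_m-j)\gamma}
{k_m-k_l}.$$

\begin{thm}\label{formula}
For every flag in $\F$ and $0<j<r$,
$$s_j(E)\le\min\big\{\lceil h_{lm}(j)\rceil_j:\ l<m,\ k_l\le j\le k_m\big\}.$$
For a general flag, equality holds for all $j$. If moreover $0<i<n$ and
$\sigma_i<h_{lm}(k_i)$ for all $l<i<m$, then in a general flag $E_i$ is the only
maximal subbundle of rank $k_i$.
\end{thm}

\begin{proof}
Write $h_{lm}(j)=jd-rH_{lm}(j)$, so that
$$H_{lm}(j)=\frac{(k_m-j)d_l+(j-k_l)d_m-(j-k_l)(k_m-j)\gamma}{k_m-k_l}.$$
Proposition \ref{hir}, applied to $E_m/E_l$, gives a subbundle of $E$ of rank $j$
and degree at least $\lfloor H_{lm}(j)\rfloor$. This is the inequality.

Now let the flag be general, with $c=\min_jH_{0n}(j)$ in Lemma \ref{ineq}.
Suppose that $F$ has rank $j$ and $\deg F>H_{lm}(j)$ for all the pairs $l<m$ in
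question. For $k_l<j<k_m$ this means
$$\frac{d_m-\deg F}{k_m-j}-\gamma<\frac{\deg F-d_l}{j-k_l}.$$
Choose $\lambda$ greater than all the left sides and smaller than all the right
sides. Then
$$\deg_\lambda E_l<\deg_\lambda F+\gamma\max\{k_l-j,0\}$$
whenever $k_l\ne j$. The same holds if $k_l=j$, because then
$\deg F>H_{ln}(j)=d_l$. Since $\rk(E_l/F_l)\ge\max\{k_l-j,0\}$, this contradicts
Proposition \ref{key}. Equality follows.

For the last assertion, let $F\ne E_i$ be a subbundle of rank $k_i$ and degree at
least $d_i$. The same choice of $\lambda$ violates (2) for all $l\ne i$. For
$l=i$, (2) fails because $\rk(E_i/F_i)>0$. This is again a contradiction.
\end{proof}

\section{Stratification of $\M(r,d)$ by several invariants}

Let $\mathcal N\subset\bigcap_{0<i<n}\M(r,d,k_i,\sigma_i)$ be the constructible
set of stable bundles which have a flag in $\F$ consisting of maximal subbundles.

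\begin{thm}\label{nested}
The set $\mathcal N$ is non-empty if and only if
$$0<\sigma_i<h_{lm}(k_i)+r\qquad\text{for all }\ 0\le l<i<m\le n.\eqno(3)$$
In that case it is irreducible, and the Segre invariants of its general member
are given by {\rm (B)}. If $0<\sigma_i<h_{lm}(k_i)$ for all $l<i<m$, then
$$\dim\mathcal N=r^2\gamma+1+\sum_{p<q}\chi(\alpha_p,\alpha_q).$$
\end{thm}

\begin{proof}
Condition (3) is necessary by stability and the inequality in Theorem
\ref{formula}. Assume (3) and take a general flag. All the numbers $h_{lm}(j)$
with $0<j<r$ are positive, so $E$ is stable. We have $h_{lm}(k_i)=\sigma_i$ if
$i\in\{l,m\}$, and $h_{lm}(k_i)>\sigma_i-r$ if $l<i<m$. Hence
$s_{k_i}(E)=\sigma_i$.

By semicontinuity, $\mathcal N$ is therefore the image of a dense open substack
of $\F$, and so is irreducible. Under the last hypothesis, a general flag is the
only flag of its type in $E$. The dimension is then given by (1), increased by
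$1$ to account for the scalar automorphisms.
\end{proof}

For $n=2$ the set $\mathcal N$ is the whole stratum $\M(r,d,k_1,\sigma_1)$. If
$\sigma_1\ge k_1(r-k_1)\gamma$, it is dense by the proof of Proposition
\ref{hir}. So we recover (A).

\begin{thm}\label{pairs}
Let $0<j<k<r$, and let $s\equiv jd$ and $t\equiv kd\pmod r$ be positive integers.
There is a stable bundle $E$ of rank $r$ and degree $d$ with $s_j(E)=s$ and
$s_k(E)=t$ if and only if the inequalities {\rm (C)} hold. One can then choose
$E$ so that a maximal subbundle of rank $j$ lies in one of rank $k$.
\end{thm}

\begin{proof}
Let $F$ and $G$ be maximal subbundles of $E$ of ranks $j$ and $k$, not
necessarily nested. The inequality of Theorem \ref{formula}, applied separately
to the flags $G\subset E$ and $F\subset E$, gives (C). Conversely, (C) is
condition (3) for $n=3$, $(k_1,k_2)=(j,k)$ and $(\sigma_1,\sigma_2)=(s,t)$.
\end{proof}

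In particular, Theorem \ref{pairs} lists all sequences of Segre invariants of
stable bundles of rank three.

\section{A stable bundle attached to a configuration of points}

We now prepare the proof of (D). The first lemma is the usual argument for the
stability of kernel bundles; compare \cite{EL}. The second is von Staudt's
construction.

\begin{lemma}\label{span}
Let $V$ be a vector space and $N\subset V\otimes\OO_C$ a subbundle of corank
$a\ge1$ whose fibres span $V$. Then $-\deg N\ge\min\{2a,a+g\}$.
\end{lemma}

\begin{proof}
The bundle $N^*$ is globally generated and $h^0(N^*)\ge\dim V$. It has a trivial
subbundle of corank one, so $h^0(\det N^*)\ge a+1$. Apply Clifford's theorem if
$\det N^*$ is special, and Riemann--Roch otherwise.
\end{proof}

\begin{lemma}\label{staudt}
Let $R\subset K$ be a finitely generated subring and $v\ge3$. Let $P_0$ be a
finite set of points $(1:x_2:\dots:x_v)$ with $x_i\in R$. There is a finite set
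$P\subset\PP^{v-1}(K)$, containing $P_0$ and the standard frame, with the
following property. Let $K'$ be a field and $p\mapsto p'$ a map
$P\to\PP^{v-1}(K')$ which preserves the dimension of the span of every subset.
Then, after a projective transformation, the map is given on $P_0$ by applying a
ring homomorphism $\theta:R\to K'$ to the coordinates.
\end{lemma}

\begin{proof}
Take a finite presentation of $R$ whose generators include the given
coordinates. Let $X\subset R$ consist of $0,\pm1$, the generators, and all
intermediate sums and products which occur in evaluating the relations. A map
$X\to K'$ which preserves $1$ and all equations $x+y=z$, $xy=z$ within $X$ extends
to a homomorphism on $R$. Let $P$ be the set of points having a coordinate vector
in $X^v$.

We may assume that $p\mapsto p'$ fixes the frame $e_1,\dots,e_v,\sum e_i$. Then
$p$ and $p'$ have the same vanishing coordinates. The projection of $p$ to a set
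$S$ of coordinates is
$\langle e_i:i\in S\rangle\cap\langle p,e_i:i\notin S\rangle$, so the map
commutes with these projections. Define $\theta_{ij}:X\to K'$ by
$(e_i+xe_j)'=e_i+\theta_{ij}(x)e_j$. Then $\theta_{ij}(0)=0$ and
$\theta_{ij}(1)=1$.

For distinct $i,j,k$ and $x,y,xy\in X$, the projections of $e_i+xe_j+xye_k$ give
$\theta_{ik}(xy)=\theta_{ij}(x)\theta_{jk}(y)$. Taking $x=1$ or $y=1$ shows that
all the $\theta_{ij}$ equal one map $\theta$, which is multiplicative. It is
additive because $e_1+xe_2$, $e_3+ye_2$ and $e_1+(x+y)e_2+e_3$ are collinear.
The projections to the coordinates $\{1,i\}$ give the assertion on $P_0$.
\end{proof}

\paragraph{The configuration.}
Let $L$ be a line bundle on $C$ of degree $e=4g$. Put $V=H^0(L)^*$ and
$v=\dim V=3g+1$, and embed $C$ in the space $\PP(V)$ of lines in $V$. Fix a
finite set $P\subset\PP(V)$ spanning $V$, and a line bundle $M$ of degree
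$-\gamma$. Put $\Lambda=P\sqcup\{0,*\}$ and $U=V\otimes M$. Define subbundles of
$U$ by
$$U_0=U,\qquad U_*=L^{-1}\otimes M,\qquad U_p=p\otimes M\quad(p\in P).$$
For $I\subset\Lambda$ let $U_I$ be the saturation of $\sum_{i\in I}U_i$. We omit
braces and commas in subscripts. For certain subsets $I$ define
$$\lambda_I=\begin{cases}
-\gamma&\text{if $0\in I$ or $I\subset P$},\\
4/3-\gamma&\text{if } I=\{*\},\\
5/3-\gamma&\text{if } I=\{*,p\},\ p\in C,\\
2-\gamma&\text{if } I=\{*,p\},\ p\notin C.
\end{cases}$$
Call $I$ \emph{linear} in the first case, and \emph{sharp} in the first three
cases. We always have $\lambda_I\le\gamma$, with strict inequality if $I$ is
sharp.

We claim that
$$\deg_{\lambda_I}W\le0\qquad\text{for every subsheaf }W\subset U/U_I.\eqno(4)$$
For linear $I$, the bundle $U/U_I$ is a sum of copies of $M$, and (4) is clear.
The bundle $Q=(V\otimes\OO_C)/L^{-1}$ has rank $3g$ and slope $4/3$. By Lemma
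\ref{span}, its quotient bundles of rank $a$ have degree at least
$\min\{2a,a+g\}\ge4a/3$. So $Q$ is semistable, which is (4) for $\{*\}$.

Put $\epsilon_p=1$ if $p\in C$, and $\epsilon_p=0$ otherwise. The section of $Q$
given by $p$ generates a line subbundle of degree $\epsilon_p$, so
$$[U_{*p}]=[U_*]+[U_p]+(0,\epsilon_p).\eqno(5)$$
In the quotient of $Q$ by this line bundle, a subsheaf of rank $a\ge 1$ has degree
at most $\lfloor4(a+1)/3\rfloor-\epsilon_p$. This is at most $5a/3$ if
$\epsilon_p=1$, and at most $2a$ if $\epsilon_p=0$. This proves (4).

\paragraph{The bundle.}
Put $\tau_0=v\gamma-1$ and $\tau_i=0$ for $i\ne0$. Write
$\tau_I=\sum_{i\in I}\tau_i$, and set
$$D=|\Lambda|\max_{I\subset\Lambda}|\tau_I+\deg U_I|,\qquad b=2(D+\tau_0)+v .$$

\begin{lemma}\label{tags}
For each $i\in\Lambda$ and every sufficiently large $t_i$, there is an exact
sequence of bundles $0\to U_i\to A_i\to T_i\to0$ with $[T_i]=(t_i,\tau_i)$ such
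that
\begin{itemize}
\item[(a)] subsheaves of $T_i$ of rank $a$ have degree at most
$(a\tau_i-\gamma a(t_i-a))/t_i$;
\item[(b)] subsheaves of $T_i$ of rank at most $(|\Lambda|+1)b$ have
$\deg_{-\gamma}\le0$;
\item[(c)] quotient sheaves of $A_i$ of rank at most $b$ have $\deg_\gamma\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The stack of such sequences, with $U_i$ fixed, is irreducible, and the conditions
are open. So we may satisfy them separately. Condition (a) holds for general
$T_i$, by Theorem \ref{formula} with $n=1$. For large $t_i$ it implies (b),
because degrees are integers.

For (c), suppose first that $U_i$ is a line bundle. Take a general two-step flag
with classes $[U_i]$ and $(t_i,\tau_i)$. After a twist by a line bundle of degree
$0$, its subbundle is $U_i$. By Theorem \ref{formula}, a quotient of rank
$q\le b$ has degree at least $\gamma q-O(1/t_i)$. For large $t_i$ the degree is
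therefore at least $\gamma q$.

For $U_0=M^{\oplus v}$, take a direct sum of $v$ such extensions, with quotients
of large ranks adding up to $t_0$ and fixed degrees adding up to $\tau_0$. A
quotient of the sum is filtered by quotients of the summands, so (c) holds.
\end{proof}

Order $\Lambda$ in any way. Choose even numbers $t_i$ successively, large enough
for Lemma \ref{tags} and such that
$$t_i\ge\Big(4b+\sum_{l<i}t_l\Big)^2.\eqno(6)$$
Put $t_I=\sum_{i\in I}t_i$. By (6),
$$\Big|\sum c_it_i\Big|>4b\qquad
\text{for every non-zero }(c_i)\in\{0,\pm1,\pm2\}^\Lambda.\eqno(7)$$
Let $E$ be the push-out of $\bigoplus A_i$ along $\bigoplus U_i\to U$. It is an
extension
$$0\to U\to E\to\bigoplus_{i\in\Lambda}T_i\to0$$
which contains every $A_i$. The subbundle $A_I=U_I+\sum_{i\in I}A_i$ has class
$[U_I]+(t_I,\tau_I)$, and $E/A_I$ is an extension of $\bigoplus_{i\notin I}T_i$
by $U/U_I$. Call a subsheaf \emph{admissible} if its degree is at least $-D$.

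\begin{propn}\label{props}
The bundle $E$ has the following properties.
\begin{itemize}
\item[(i)] For each admissible $F\subset E$ there is a unique
$I=I(F)\subset\Lambda$ with $|\rk F-t_I|\le b$. We call it the \emph{label} of
$F$.
\item[(ii)] If $F$ is admissible with label $I$, and $\lambda_I$ is defined, then
$\deg_\lambda F\le\deg_\lambda A_I$ for all $\lambda\in[\lambda_I,\gamma]$.
\item[(iii)] A subsheaf of rank $t_i/2$ has degree at most
$\tau_0+\gamma-\gamma t_i/4$.
\item[(iv)] We have $\deg E=-1$, and every non-zero subsheaf has negative degree.
In particular $E$ is stable.
\end{itemize}
\end{propn}

\begin{proof}
Filter $E$ with quotients $U$ and then the $T_i$, the latter in any order. Let
$a_i$ be the rank of the subsheaf of $T_i$ induced by a subsheaf $F$. Subsheaves
of $U$ have non-positive degree, so Lemma \ref{tags}(a) gives
$$\deg F\le\tau_0-\gamma\sum_i a_i(1-a_i/t_i).\eqno(8)$$

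(i) If $F$ is admissible, (8) yields $\sum_i\min\{a_i,t_i-a_i\}\le b-v$. Take
$I=\{i:a_i>t_i/2\}$. Uniqueness follows from (7). In particular $I$ does not
depend on the order used for the filtration.

(ii) For $i\in I$, use a filtration in which $T_i$ comes directly after $U$. It
shows that the image of $U+A_i$ in $E/F$ has rank at most $v+t_i-a_i\le b$. Put
$F'=F+A_I$. Then $F'/F$ is filtered by a torsion sheaf and by quotients of rank at
most $b$ of the $A_i$, $i\in I$. By Lemma \ref{tags}(c),
$\deg_\lambda F\le\deg_\lambda F'$ for $\lambda\le\gamma$.

Moreover $F'/A_I$ has rank at most $(|\Lambda|+1)b$. It is filtered by a subsheaf
$W\subset U/U_I$ and by subsheaves of the $T_i$, $i\notin I$. By Lemma
\ref{tags}(b),
$$\deg_\lambda F\le\deg_\lambda A_I+\deg_\lambda W
\qquad(-\gamma\le\lambda\le\gamma).\eqno(9)$$
This holds for every label $I$. Together with (4) it proves (ii).

(iii) Put $a=\sum_{l\ge i}a_l$. Then $0\le t_i/2-a\le v+\sum_{l<i}t_l$, and so by
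(6)
$$\sum_{l\ge i}a_l(1-a_l/t_l)\ge a(1-a/t_i)
=\frac{t_i}4-\frac{(t_i/2-a)^2}{t_i}\ge\frac{t_i}4-1 .$$
Now apply (8).

(iv) We have $\deg E=\tau_0-v\gamma=-1$. It suffices to consider an admissible
$F\ne0$, with label $I$ say. If $I=\emptyset$, then (ii) gives
$\deg F\le-\gamma\rk F<0$. If $0\in I$, then (ii) gives $\deg F\le\deg A_I=-1$.
Otherwise (9) gives $\deg F\le\deg U_I+\deg W$. This is the degree of a non-zero
subsheaf of $U$, and so is negative.
\end{proof}

\section{The non-empty strata determine the curve}

\begin{thm}\label{torelli}
Let $R\subset K$ be a finitely generated subring, and let $\mathcal C\to\Spec R$
be a smooth projective family of curves of genus $g$ with
$\mathcal C\otimes_RK=C$. There is a stable bundle $E$ of degree $-1$ on $C$ with
the following property.

Let $C'$ be a curve of genus $g$ over any algebraically closed field $K'$.
Suppose that $C'$ carries a bundle $E'$ with the same rank, degree and Segre
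invariants as $E$. Then $C'\cong\mathcal C\otimes_{R,\theta}K'$ for some ring
homomorphism $\theta:R\to K'$.
\end{thm}

\begin{proof}
Embed $C$ in $\PP(V)=\PP^{v-1}$ as in Section 4. Choose a set $P_0$ of
$e^2+2ve+1$ points of $C$ with non-zero first coordinate. We are free to enlarge
$R$. So we may assume that the embedding comes from an embedding
$\mathcal C\subset\PP^{v-1}_R$ with fibres of degree $e$, and that the affine
coordinates of the points of $P_0$ lie in $R$. Take $P$ as in Lemma \ref{staudt},
adding a point if necessary so that $P\not\subset C$. Let $E$ be the bundle of
Proposition \ref{props}.

The subsheaves of $E'$ have exactly the same classes as those of $E$. Proposition
\ref{props} concerns classes only, so it holds for $E'$ as well. We refer to its
parts as (i)--(iv). For each $I$ choose a subsheaf $B_I\subset E'$ with
$[B_I]=[A_I]$. It has label $I$.

For subsheaves $F,G$ of $E'$ we have $[F\cap G]+[F+G]=[F]+[G]$. By (iv), both
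$F\cap G$ and $F+G$ have degree at least $\deg F+\deg G$. Hence any sheaf formed
by sums and intersections from at most $|\Lambda|$ terms $B_I$ is admissible, and
so is its saturation. For admissible sheaves, (7) gives
$$F\subset G\ \Longrightarrow\ t_{I(F)}\le t_{I(G)},\qquad
\mathbf 1_{I(F\cap G)}+\mathbf 1_{I(F+G)}=\mathbf 1_{I(F)}+\mathbf 1_{I(G)},
\eqno(10)$$
where $\mathbf 1_I$ is the indicator function of $I$.

\medskip
\emph{Step 1. The sheaf $\sum_{i\in I}B_i$ has label $I$.}

We first show that an admissible $F\subset B_i$ has label $\emptyset$ or $\{i\}$.
We may take $F$ saturated in $B_i$. Any other label would be a non-empty set of
predecessors of $i$. Then $3b<\rk F<t_i/2$, and $\rk(B_i/F)<t_i-2b$. Both $F$ and
$B_i$ have degree at least $-D$. So Proposition \ref{hir}, applied to $B_i/F$,
gives a subsheaf of $E'$ of rank $t_i/2$ and degree greater than
$$-D-1-\gamma(t_i-2b)/4 .$$
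Since $b/2>D+\tau_0+2$, this contradicts (iii).

Now add the $B_i$, $i\in I$, in increasing order. By the first part of (10), the
intersection of $B_i$ with the preceding sum cannot have label $\{i\}$. So it has
label $\emptyset$, and the second part of (10) completes the induction.

\medskip
\emph{Step 2. If $I$ is sharp, then $B_I$ is a subbundle. If $I\subset J$ are
both sharp, then $B_I\subset B_J$.}

The first assertion follows from (ii), applied to the saturation. By (10), the
label of $B_I\cap B_J$ contains $I$ and hence equals $I$. The label of $B_I+B_J$
is then $J$. For $\lambda\in[\gamma-1/3,\gamma]$, (ii) gives
$$\deg_\lambda(B_I\cap B_J)\le\deg_\lambda B_I,\qquad
\deg_\lambda(B_I+B_J)\le\deg_\lambda B_J .$$
The sum of these is an equality, so both are equalities on the whole interval.
Thus $[B_I\cap B_J]=[B_I]$, which means that $B_I\subset B_J$.

\medskip
\emph{Step 3. If $I$, $J$ and $I\cap J$ are linear, then $B_I+B_J=B_{I\cup J}$.}

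The set $I\cup J$ is linear, and all singletons are sharp. By Step 2,
$$\sum_{i\in I\cup J}B_i\subset B_I+B_J\subset B_{I\cup J}.$$
So $B_I+B_J$ has label $I\cup J$, and $B_I\cap B_J$ has label $I\cap J$. Put
$Z=B_{I\cup J}/(B_I+B_J)$. By (ii), $\deg_\gamma Z\ge0$. For every linear set $S$
we have $\deg_{-\gamma}A_S=\tau_S+\gamma t_S$, which is additive in $S$. Hence,
again by (ii),
$$\deg_{-\gamma}Z=\deg_{-\gamma}(B_I\cap B_J)-\deg_{-\gamma}A_{I\cap J}\le0 .$$
Thus $\gamma\rk Z\le\deg Z\le-\gamma\rk Z$, and $Z=0$.

\medskip
\emph{Step 4. Recovering the configuration.}

For $I\subset P$ put $U'_I=B_0\cap B_I$. By Step 3 this subbundle has class
$[U_I]$. If $p\in P$ is not in the span of $I$, Step 3 also gives
$[B_I\cap B_p]=0$. So independent points $p$ give a direct sum of line bundles
$U'_p$. Since $U'_p\subset U'_I$ for $p\in I$, it follows that
$$\rk\sum_{p\in I}U'_p=\rk U_I\qquad\text{for all } I\subset P.\eqno(11)$$

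The $v$ line bundles belonging to the coordinate points have degree $-\gamma$.
Their direct sum has the same class as $U'_P$, and so equals $U'_P$. Let $M'$ be
the line bundle belonging to the unit point. By (11) it maps non-trivially to
each of these summands, hence isomorphically. Thus $U'_P=V'\otimes M'$, with $V'$
a $K'$-vector space of dimension $v$.

Every $U'_p$ has the same degree as $M'$, so $U'_p=p'\otimes M'$ for a point
$p'\in\PP(V')$. By (11), the map $p\mapsto p'$ preserves the dimensions of spans.
Lemma \ref{staudt} provides $\theta:R\to K'$ such that, in suitable coordinates,
the distinct points $p'$, $p\in P_0$, lie on the curve
$$C_\theta=\mathcal C\otimes_{R,\theta}K'\subset\PP(V').$$

\medskip
\emph{Step 5. For $p\in P$, the line $U'_p(x)$ lies in the fibre $B_*(x)$ for
some $x\in C'$ if and only if $p\in C$.}

By Step 1, $B_*+B_p$ has label $\{*,p\}$, so $B_*\cap B_p$ has label $\emptyset$.
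Let $q$ be the rank of this intersection. Then (ii) gives
$\deg_\gamma(B_*\cap B_p)\le-2\gamma q$. Let $\ell$ be the colength of $B_*+B_p$
in its saturation. Apply (ii) with $\lambda=\gamma$ to this saturation, and use
(5). We get
$$2\gamma q+\ell\le\epsilon_p\le 1 .$$
So $q=0$. If $p\in C$, then $B_*\oplus B_p\subset B_{*p}$ by Step 2, with
colength $1$. Hence $\ell=\epsilon_p$ in all cases. In other words,
$B_*(x)\cap B_p(x)\ne0$ for some $x$ if and only if $p\in C$.

It remains to see that $B_*(x)\cap B_p(x)\subset U'_p(x)$. If $F$, $G$ and $F+G$
are subbundles, then $F(x)\cap G(x)=(F\cap G)(x)$ for all $x$. By Step 3 this
applies to the pairs $(B_{0*},B_{0p})$ and $(B_0,B_p)$. Step 3 also shows that
$B_{0*}\cap B_{0p}$ has the class of its subsheaf $B_0$, and so equals $B_0$.
Therefore
$$B_*(x)\cap B_p(x)\subset B_{0*}(x)\cap B_{0p}(x)\cap B_p(x)
=B_0(x)\cap B_p(x)=U'_p(x).$$

\medskip
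\emph{Step 6. Recovering the curve.}

The inclusion $U'_P\subset E'$ induces a map of bundles
$$u:V'\otimes\OO_{C'}\to(E'/B_*)\otimes M'^{-1}.$$
By Step 5, the section given by $p'$ has a zero if and only if $p\in C$. As
$P\not\subset C$, every $\ker u(x)$ is a proper subspace of $V'$. Any $e+1$ points
of $P_0$ span $V$, since $C$ is non-degenerate of degree $e$. So a proper subspace
of $V'$ contains at most $e$ of the points $p'$, $p\in P_0$.

Let $N$ be the kernel of $u$, let $G$ be its image, of rank $a\ge1$, and let
$\bar G$ be the saturation of $G$. The saturation of $B_*+U'_P$ is admissible,
and its rank shows that it has label $\{*\}$. Its quotient by $B_*$ is
$\bar G\otimes M'$. So (ii) with $\lambda=4/3-\gamma$ gives
$$0\le-\deg N=\deg G\le\deg\bar G\le4a/3.\eqno(12)$$
In particular $G=\bar G$, and hence $\ker u(x)=N(x)$, outside a set of fewer than
$2v$ points. These exceptional points account for at most $2ve$ of the points
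$p'$, $p\in P_0$. So more than $e^2$ of them lie in fibres of $N$.

It follows that the fibres of $N$ span $V'$. Lemma \ref{span} and (12) give
$$\min\{2a,a+g\}\le-\deg N\le 4a/3,$$
which forces $a\ge3g=v-1$. As $N\ne0$, it is a line bundle, of degree $-4g=-e$.

Thus $N$ defines a morphism $f:C'\to\PP(V')$ with $\deg f^*\OO(1)=e$. The
irreducible curves $f(C')$ and $C_\theta$ have degree at most $e$ and more than
$e^2$ common points. By B\'ezout's theorem they coincide. Since $C_\theta$ is
smooth of degree $e$, the map $f:C'\to C_\theta$ has degree one, and is an
isomorphism.
\end{proof}

\begin{cor}\label{sigma}
Let $C$ and $C'$ be curves of genus $g\ge2$ over algebraically closed fields $K$
and $K'$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Sigma(C)\subset\Sigma(C')$.
\item[(ii)] $\Sigma(C)=\Sigma(C')$.
\item[(iii)] There are embeddings of $K$ and $K'$ in a field $\Omega$ such that
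$C_\Omega\cong C'_\Omega$ over $\Omega$.
\end{itemize}
\end{cor}

\begin{proof}
The Segre invariants are defined by the non-emptiness of Quot schemes. So they,
and the locally closed strata they define, are compatible with extensions of
algebraically closed fields. Hence (iii) implies (ii), and clearly (ii) implies
(i).

Assume (i) and choose a model $\mathcal C/R$ of $C$ as in Theorem \ref{torelli}.
Consider the pull-backs of $\mathcal C$ and $C'$ to
$\Spec(R\otimes_{\mathbf Z}K')$. The scheme of isomorphisms between them is finite
over this base \cite[Theorem 1.11]{DM}, so it is an affine scheme $\Spec S$.
Theorem \ref{torelli}, applied to $R[1/h]$, shows that $S[1/h]\ne0$ for every
non-zero $h\in R$. Hence $S\otimes_R\operatorname{Frac}(R)\ne0$. A residue field
of this ring contains $\operatorname{Frac}(R)$ and $K'$, and over it the two
curves are isomorphic. Enlarge it so that the embedding of
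$\operatorname{Frac}(R)$ extends to $K$.
\end{proof}

\begin{rem}
If $C$ is a complex curve defined over $\overline{\mathbf Q}$, we can take
$R\subset\overline{\mathbf Q}$. Every homomorphism $R\to\mathbf C$ is then
injective. So, among complex curves of genus $g$, the tuple of Theorem
\ref{torelli} occurs exactly on the Galois conjugates of $C$.

If $K$ has characteristic $p>0$, then so does $K'$. Thus for every $g\ge2$ and
every prime $p$, some sequence of Segre invariants of a stable bundle occurs in
genus $g$ in characteristic $p$ and in no other characteristic.
\end{rem}

\begin{rem}
The bundle in Theorem \ref{torelli} has very large rank. By Theorem \ref{pairs},
at least three invariants must be prescribed before non-emptiness can depend on
the curve. The least such number is not determined here. Neither is the dimension
of $\mathcal N$ when $n\ge3$ and some $\sigma_i\ge h_{lm}(k_i)$, nor that of the
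loci where the maximal subbundles are not nested.
\end{rem}

\begin{thebibliography}{GHS}

\bibitem[Ba]{Ba} E. Ballico, \emph{Stability of bundles with a given filtration
on a smooth curve}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999).

\bibitem[BR]{BR} E. Ballico, B. Russo, \emph{Families of maximal subbundles of
stable vector bundles on curves}, Rocky Mountain J. Math. 31 (2001), 1141--1150.

\bibitem[BL]{BL} L. Brambila-Paz, H. Lange, \emph{A stratification of the moduli
space of vector bundles on curves}, J. Reine Angew. Math. 494 (1998), 173--187.

\bibitem[DM]{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of
curves of given genus}, Publ. Math. IHES 36 (1969), 75--109.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Stability and restrictions of
Picard bundles, with an application to the normal bundles of elliptic curves},
in: Complex Projective Geometry, LMS Lecture Note Ser. 179 (1992), 149--156.

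\bibitem[GHS]{GHS} O. Garc\'{\i}a-Prada, J. Heinloth, A. Schmitt, \emph{On the
motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. 16 (2014),
2617--2668.

\bibitem[Hi]{Hi} A. Hirschowitz, \emph{Probl\`emes de Brill--Noether en rang
sup\'erieur}, C. R. Acad. Sci. Paris 307 (1988), 153--156.

\bibitem[HZ]{HZ} G. H. Hitching, A. Zamora, \emph{Segre invariants of principal
bundles over a curve}, arXiv:2604.22465.

\bibitem[Ho]{Ho} N. Hoffmann, \emph{Moduli stacks of vector bundles on curves and
the King--Schofield rationality proof}, in: Cohomological and Geometric
Approaches to Rationality Problems, Progr. Math. 282 (2010), 133--148.

\bibitem[La]{La} H. Lange, \emph{Zur Klassifikation von Regelmannigfaltigkeiten},
Math. Ann. 262 (1983), 447--459.

\bibitem[Mn]{Mn} N. E. Mn\"ev, \emph{The universality theorems on the
classification problem of configuration varieties and convex polytopes
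varieties}, Lecture Notes in Math. 1346 (1988), 527--543.

\bibitem[RT]{RT} B. Russo, M. Teixidor i Bigas, \emph{On a conjecture of Lange},
J. Algebraic Geom. 8 (1999), 483--496.

\bibitem[Te]{Te} M. Teixidor i Bigas, \emph{Successive extensions of vector
bundles on curves}, arXiv:2207.02124.

\end{thebibliography}
\end{document}
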